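\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Law}{Law}
\title{The measure class of Dunkl intertwining measures\\ via quasi-invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a finite real reflection group and a multiplicity $k\ge0$, Jiang, Jing,
Liu and Wang showed that the measure representing Dunkl's intertwining
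operator at a point $x$ has the same null sets as Lebesgue measure on an
orbit polytope. We derive their theorem in full from one first-order
identity. The maximum principle produces the measure. Two test functions
show that it is quasi-invariant under the reflections of positive
multiplicity and under the contractions toward $x$, and this forces its
measure class. The proof needs no martingale, fixed-point theorem or
expansion over paths.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} Dunkl intertwining operator, absolute
continuity, maximum principle, quasi-invariant measures.

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 33C52. Secondary 28C10, 60J27.

\section{Introduction}\label{sec:intro}

The symmetries of the square $K=[-1,1]^2$ form the reflection group $B_2$,
and the corners are the orbit of $x=(1,1)$. Call a measure $\mu$
\emph{quasi-invariant} under a map $g$ if $g_*\mu\ll\mu$. Area on $K$ is
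quasi-invariant under the four reflections and under the contractions
$y\mapsto(1-t)x+ty$, $0<t\le1$. Any probability measure on $K$ with these
two properties is equivalent to area. The reason is that the maps generate
the contractions toward every point of the square, and averaging over that
point produces a density.

Dunkl theory attaches a probability measure $\mu$ on the square to each
positive multiplicity $k$. We shall read off both properties from the
identity
\[
 \int\langle x-y,\nabla f(y)\rangle\,d\mu(y)
 =\sum_{\alpha\in R_+}k_\alpha\int\bigl(f(y)-f(s_\alpha y)\bigr)\,d\mu(y).
\]
Its polynomial version shows that $\mu$ exists in the first place. The
argument is the same for every finite reflection group, every $x$ and every
$k\ge0$. It gives an elementary proof of the main theorem of Jiang, Jing,
Liu and Wang \cite[Theorem~1.1]{JJLW}, which settled a conjecture of
R\"osler and de Jeu \cite[Remark~5]{RdJ}.

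\subsection{Background}\label{sec:background}

The intertwining operator was introduced by Dunkl \cite{D91}. R\"osler
\cite{R99} represented it by probability measures, using positive semigroups
on polynomials and a reduction to rank one. For crystallographic groups
there are also proofs by degeneration from the trigonometric theory
\cite{RV,MS}. Brennecken and R\"osler \cite{BR} showed that an earlier
claimed proof of absolute continuity was flawed and restated the problem as
their Conjecture~A. Langen \cite[Theorem~7.2]{L1} proved it for
multiplicities greater than $1/2$.

The solution in \cite{JJLW} builds the measure from a Markov chain on the
orbit by means of a Feynman--Kac martingale. To find the measure class, it
follows the chain until the whole orbit has been visited, conditions on the
route and on the later holding times, and converts the earlier holding times
into coordinates on a simplex that projects onto the polytope. Youssfi
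\cite{Y} carries the expansion over paths to complex multiplicities. For the
Cherednik--Opdam kernel, Langen \cite{L2} constructs the measures by a
Wasserstein contraction. He proves absolute continuity with a reflection word
that exhausts the group, the same simplex coordinates and an estimate of the
singular mass. He also announces a forthcoming manuscript, which we have not
seen, that treats the Dunkl kernel analogously.

All these proofs of absolute continuity analyze a long succession of jumps.
The proof below uses only the infinitesimal identity, and its tools are
integration by parts and the theorems of Weierstrass, Riesz and Fubini.
Probability enters only in the one assertion of the theorem that mentions
the chain, and there only the first jump is needed.

Several of the ideas are familiar from other settings. The identity is a
dual form of the equations for the Dunkl kernel along rays
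\cite[Section~3]{RdJ}, \cite[Section~2]{JJLW}, and the operator $M$ of
Section~\ref{sec:identity} is already inverted in \cite[Section~2]{D91}.
Identifying a law by solving $p=c+Lq$ is the generator form of Stein's
method \cite{Bar}. R\"osler's proof uses a minimum principle for a different
operator. Entropy bounds for stationary measures go back to Furstenberg
\cite{F} and Ledrappier \cite{Led}, and they are known to imply
quasi-invariance; see \cite[Section~5]{LL}. Testing a stationary equation
against the logarithm of a Gaussian smoothing is a device of Bogachev and
R\"ockner \cite{BoR}. Proposition~\ref{prop:class} adapts to a semigroup the
classical uniqueness of the quasi-invariant measure class on a homogeneous
space \cite{Mac}.

\subsection{Main results}\label{sec:main}

We keep the notation of \cite{JJLW}. Thus $R$ is a reduced root system in a
Euclidean space $\fa$ of dimension $d$, with positive subsystem $R_+$,
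reflections $s_\alpha$ and reflection group $W$. It need not span $\fa$ or be
crystallographic. A $W$-invariant function $k:R\to[0,\infty)$ defines the
Dunkl operators \cite{D89}
\begin{equation}\label{eq:dunkl}
 T_\xi f(y)=\partial_\xi f(y)+\sum_{\alpha\in R_+}k_\alpha
 \langle\alpha,\xi\rangle\frac{f(y)-f(s_\alpha y)}{\langle\alpha,y\rangle}.
\end{equation}
From Dunkl theory we use only the following facts \cite{D91,R03}. There is a
unique linear operator $V_k$ on polynomials that preserves each homogeneous
degree and satisfies $V_k1=1$ and $T_\xi V_k=V_k\partial_\xi$. By uniqueness
it commutes with $W$. The Dunkl kernel is
\begin{equation}\label{eq:kernel}
 E_k(x,z)=\sum_{n\ge0}\frac1{n!}V_k\bigl(\langle\,\cdot\,,z\rangle^n\bigr)(x)
 \qquad(x\in\fa,\ z\in\fa_\C).
\end{equation}

From now on $\sum_\alpha$ runs over the \emph{active} roots, those
$\alpha\in R_+$ with $k_\alpha>0$. Let $W_k$ be the group generated by their
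reflections, and put
\[
 \gamma=\sum_\alpha k_\alpha,\qquad O_x=W_kx,\qquad
 K_x=\conv O_x,\qquad H_x=\aff O_x .
\]
Lebesgue measure on an affine subspace $H$ is written $\lambda_H$; on a
point it is the unit mass. The symbols $\ri$ and $\sim$ stand for relative
interior and equivalence of measures.

\begin{theorem}[{\cite[Theorem~1.1]{JJLW}}]\label{thm:main}
Let $x\in\fa$. Exactly one compactly supported probability measure $\mu_x^k$
on $\fa$ satisfies
\begin{equation}\label{eq:rep}
 (V_kp)(x)=\int p\,d\mu_x^k,\qquad
 E_k(x,z)=\int e^{\langle y,z\rangle}\,d\mu_x^k(y)
\end{equation}
for all polynomials $p$ and all $z\in\fa_\C$. Moreover,
\begin{gather}
 \mu_x^k\sim\mathbf1_{\ri K_x}\lambda_{H_x},\qquad \supp\mu_x^k=K_x,
 \label{eq:class}\\
 \mu_x^k\ll\lambda_\fa\quad\Longleftrightarrow\quad H_x=\fa .
 \label{eq:fulldim}
\end{gather}
If $(X_s)_{s\ge0}$ is the Markov chain on $O_x$ that starts at $x$ and has
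generator $Qf(v)=\sum_\alpha k_\alpha(f(s_\alpha v)-f(v))$, then
\begin{equation}\label{eq:chain}
 \mu_x^k=\Law\Bigl(\int_0^\infty e^{-s}X_s\,ds\Bigr).
\end{equation}
In particular $\mu_x^0=\delta_x$.
\end{theorem}

The conjecture of R\"osler and de Jeu is the following special case.

\begin{corollary}\label{cor:conj}
If the active roots span $\fa$ and $x$ lies on no reflecting hyperplane,
then $\mu_x^k\ll\lambda_\fa$.
\end{corollary}

Section~\ref{sec:identity} establishes the identity and \eqref{eq:rep}.
Section~\ref{sec:class} deduces quasi-invariance, and from it
\eqref{eq:class}, \eqref{eq:fulldim} and Corollary~\ref{cor:conj}.
Section~\ref{sec:chain} verifies \eqref{eq:chain}. The examples in
Section~\ref{sec:examples} are not part of the proof. The dual measures,
which are the subject of a separate theorem in \cite{JJLW}, are not
discussed here.

\section{The stationarity identity}\label{sec:identity}

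Fix $x\in\fa$ and write $K=K_x$. For $f\in C^1(\fa)$ define
\begin{equation}\label{eq:L}
 Lf(y)=\langle x-y,\nabla f(y)\rangle
       +\sum_\alpha k_\alpha\bigl(f(s_\alpha y)-f(y)\bigr).
\end{equation}

\begin{lemma}\label{lem:poisson}
We have $(V_kLq)(x)=0$ for every polynomial $q$. For every real polynomial
$p$ there is a real polynomial $q$ with
\begin{equation}\label{eq:poisson}
 p=(V_kp)(x)+Lq .
\end{equation}
\end{lemma}

\begin{proof}
Write $L=\partial_x-M$, where $\partial_x$ is the derivative in the fixed
direction $x$ and
\[
 Mf(y)=\langle y,\nabla f(y)\rangle
       +\sum_\alpha k_\alpha\bigl(f(y)-f(s_\alpha y)\bigr).
\]
On homogeneous polynomials of degree $n$ we have
$Mf=(n+\gamma)f-\sum_\alpha k_\alpha f\circ s_\alpha$, so $M$ commutes with
$V_k$. Putting $\xi=y=x$ in \eqref{eq:dunkl} gives $(T_xf)(x)=(Mf)(x)$; a
root orthogonal to $x$ contributes zero to both sides. Hence
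\[
 (V_kLq)(x)=(T_xV_kq)(x)-(MV_kq)(x)=0 .
\]
In the supremum norm of the unit ball, $\|Mf\|\ge n\|f\|$ in degree $n$.
Thus $M$ is invertible in each positive degree. Since $\partial_x$ lowers
degrees, we can cancel the top-degree part of a nonconstant polynomial by
subtracting some $Lq$. By induction $p=c+Lq$ with $c$ constant, and the
first assertion gives $c=(V_kp)(x)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rep}]
Take $p$ and $q$ as in \eqref{eq:poisson}, and let $q$ attain its maximum
over $K$ at $y$. The segment $[y,x]$ and the points $s_\alpha y$ lie in $K$,
so every term of $Lq(y)$ is at most zero. Therefore $(V_kp)(x)\ge p(y)$.
Applying this to $-p$ as well, we obtain
\[
 \min_Kp\le(V_kp)(x)\le\max_Kp .
\]
By the theorems of Weierstrass and Riesz, $p\mapsto(V_kp)(x)$ is integration
against a probability measure $\mu_x^k$ on $K$. Summing the exponential
series, which converges uniformly on $K$, turns \eqref{eq:kernel} into the
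second formula of \eqref{eq:rep}. Uniqueness holds because a compactly
supported measure is determined by its moments.
\end{proof}

Write $\mu=\mu_x^k$. Polynomials are dense in $C^1$ of a closed ball, so the
first assertion of Lemma~\ref{lem:poisson} extends to the \emph{stationarity
identity}
\begin{equation}\label{eq:stat}
 \int Lf\,d\mu=0\qquad(f\in C^1(\fa)).
\end{equation}

\section{Quasi-invariance and measure class}\label{sec:class}

For $0<t\le1$, let $h_{a,t}(y)=(1-t)a+ty$ be the contraction with center $a$
and ratio $t$. Note that the maps under which a given measure is
quasi-invariant are closed under composition.

\begin{proposition}\label{prop:class}
Let $O\subset\fa$ be finite and nonempty, $P=\conv O$ and
$\lambda=\lambda_{\aff O}$. If a probability measure $\nu$ on $P$ is
quasi-invariant under all contractions with center in $O$, then
$\nu\sim\mathbf1_P\lambda$.
\end{proposition}

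\begin{proof}
For $0\le\theta\le1$ and $r=t+\theta(1-t)$ we have
$h_{(1-\theta)a+\theta b,\,t}=h_{a,r}\circ h_{b,t/r}$. So the hypothesis
extends to all centers in $P$. Let $N\subset P$ be a Borel set.

If $\nu(N)>0$, then $\nu(h_{a,1/2}N)>0$ for every $a\in P$. By Fubini,
\[
 0<\int_P\nu(h_{a,1/2}N)\,d\lambda(a)
  =\int\lambda\bigl(P\cap(2y-N)\bigr)\,d\nu(y)\le\lambda(N).
\]

If $\nu(N)=0$ and $0<t<1$, then
$\int_P\int\mathbf1_N((1-t)a+ty)\,d\nu(y)\,d\lambda(a)=0$. Hence, for some
$y\in P$, the subset $(1-t)P+ty$ of $P$ meets $N$ in a $\lambda$-null set.
This gives $\lambda(N)\le\bigl(1-(1-t)^{\dim P}\bigr)\lambda(P)$, and
$t\to0$ yields $\lambda(N)=0$.
\end{proof}

Each of the next two lemmas comes from one choice of test function in
\eqref{eq:stat}.

\begin{lemma}\label{lem:contract}
For $0<t\le1$ we have $t^\gamma(h_{x,t})_*\mu\le\mu$.
\end{lemma}

\begin{proof}
Let $0\le f\in C^1(\fa)$ and $f_t=f\circ h_{x,t}$. Since
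$t\,\partial_tf_t(y)=\langle y-x,\nabla f_t(y)\rangle$, the identity
\eqref{eq:stat} for $f_t$ reads
\[
 \frac d{dt}\Bigl(t^\gamma\int f_t\,d\mu\Bigr)
 =t^{\gamma-1}\sum_\alpha k_\alpha\int f_t\circ s_\alpha\,d\mu\ge0 .
\]
Thus $t^\gamma\int f_t\,d\mu\le\int f\,d\mu$.
\end{proof}

\begin{lemma}\label{lem:reflect}
For every active root $\alpha$ we have $(s_\alpha)_*\mu\ll\mu$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ put
\[
 G(u)=(2\pi\varepsilon)^{-d/2}e^{-|u|^2/(2\varepsilon)},\qquad
 \rho=G*\mu,\qquad \rho_\alpha=\rho\circ s_\alpha,\qquad f=G*\log\rho .
\]
From $\varepsilon\nabla G(u)=-uG(u)$ we get
\begin{equation}\label{eq:gauss}
 \int(x-y)\,G(u-y)\,d\mu(y)=(x-u)\rho(u)-\varepsilon\nabla\rho(u).
\end{equation}
As $\mu$ has compact support, $\rho$ has Gaussian decay, while $\log\rho$
and $\nabla\rho/\rho$ grow at most quadratically. So $f\in C^1(\fa)$,
$\nabla f=G*(\nabla\rho/\rho)$, and the integrals below converge absolutely.
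Fubini, \eqref{eq:gauss} and an integration by parts give
\[
 \int\langle x-y,\nabla f(y)\rangle\,d\mu(y)
 =\int\Bigl\langle(x-u)\rho-\varepsilon\nabla\rho,
        \frac{\nabla\rho}\rho\Bigr\rangle\,du
 \le\int\langle x-u,\nabla\rho\rangle\,du=d .
\]
Because $G$ is radial, Fubini and the substitution $u\mapsto s_\alpha u$ give
\[
 \int(f-f\circ s_\alpha)\,d\mu=\int(\rho-\rho_\alpha)\log\rho\,du
 =\frac12\int J_\alpha\,du,\qquad
 J_\alpha:=(\rho_\alpha-\rho)\log\frac{\rho_\alpha}\rho\ge0 .
\]
By \eqref{eq:stat}, for every $\varepsilon>0$,
\begin{equation}\label{eq:entropy}
 \sum_\alpha k_\alpha\int J_\alpha\,du\le2d .
\end{equation}

Let $n>0$. Wherever $\rho_\alpha>e^n\rho$ we have
$\rho_\alpha-\rho\le J_\alpha/n$, so $\rho_\alpha\le e^n\rho+J_\alpha/n$
everywhere. Integrate this against a continuous $\varphi:\fa\to[0,1]$ and
let $\varepsilon\to0$:
\[
 \int\varphi\circ s_\alpha\,d\mu\le e^n\int\varphi\,d\mu+\frac{2d}{nk_\alpha}.
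\]
By approximation in $L^1(\mu+(s_\alpha)_*\mu)$, the inequality also holds
for the indicator of a Borel set $N$. If $\mu(N)=0$, then $n\to\infty$ gives
$\mu(s_\alpha N)=0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:class}, \eqref{eq:fulldim} and
Corollary~\ref{cor:conj}]
By the two lemmas, $\mu$ is quasi-invariant under
$h_{wx,t}=w\circ h_{x,t}\circ w^{-1}$ for all $w\in W_k$.
Proposition~\ref{prop:class} gives $\mu\sim\mathbf1_K\lambda_{H_x}$. The
polytope $K$ is the closure of $\ri K$ and its relative boundary is
$\lambda_{H_x}$-null, so \eqref{eq:class} follows. Since proper affine
subspaces are $\lambda_\fa$-null, so does \eqref{eq:fulldim}. In the
situation of the corollary, each $x-s_\alpha x$ is a nonzero multiple of
$\alpha$, and therefore $H_x=\fa$.
\end{proof}

\section{Identification with the chain}\label{sec:chain}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
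Let $Y=\int_0^\infty e^{-s}X_s\,ds$, a random point of $K$. If $\gamma=0$,
then $K=\{x\}$ and both sides of \eqref{eq:chain} equal $\delta_x$. Let
$\gamma>0$. By \eqref{eq:poisson} and uniqueness, it is enough to show that
$\E\,Lq(Y)=0$ for every real polynomial $q$.

The chain waits an exponential time $\tau$ of rate $\gamma$ and then, with
probability $k_\alpha/\gamma$, starts afresh from $s_\alpha x$ (which may
equal $x$). Since $k$ is $W$-invariant, the chain started at $s_\alpha x$ has
the law of $s_\alpha X$. The variable $e^{-\tau}$ has density
$\gamma t^{\gamma-1}$ on $(0,1)$, so for continuous $g$
\[
 \E\,g(Y)=\sum_\alpha k_\alpha\,\E\int_0^1t^{\gamma-1}
           g\bigl(h_{x,t}(s_\alpha Y)\bigr)\,dt .
\]
Choose $g(y)=\gamma q(y)+\langle y-x,\nabla q(y)\rangle$. The integrand is
then the $t$-derivative of $t^\gamma q(h_{x,t}(s_\alpha Y))$. Hence
$\E\,g(Y)=\sum_\alpha k_\alpha\E\,q(s_\alpha Y)$, which is the equation
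$\E\,Lq(Y)=0$.
\end{proof}

\section{Moments and the rank-one example}\label{sec:examples}

\subsection{Two moments}

Let $B=\sum_\alpha k_\alpha(I-s_\alpha)$, a positive semidefinite operator
on $\fa$. The operator $L$ sends $\langle y,z\rangle$ to
$\langle x-(I+B)y,z\rangle$ and $|y|^2$ to $2\langle x-y,y\rangle$. So
\eqref{eq:stat} recovers the formulas of \cite[Section~5.1]{JJLW}:
\[
 \int y\,d\mu_x^k(y)=(I+B)^{-1}x,\qquad
 \int|y|^2\,d\mu_x^k(y)=\langle x,(I+B)^{-1}x\rangle .
\]

\subsection{The interval}

Take $d=1$, $x=1$ and $k>0$. Then $\mu$ has the density
$\omega(y)=C(1+y)(1-y^2)^{k-1}$ on $(-1,1)$, where $C$ normalizes the mass
\cite[(1.2)]{R99}. The stationarity identity is the weak form of
\[
 \frac d{dy}\bigl[(1-y)\omega(y)\bigr]=k\bigl(\omega(-y)-\omega(y)\bigr).
\]
Since $\omega(-y)/\omega(y)=(1-y)/(1+y)$, an integration by parts gives
\[
 k\int_{-1}^1\bigl(\omega(-y)-\omega(y)\bigr)\log\frac{\omega(-y)}{\omega(y)}\,dy
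 =2C\int_{-1}^1(1-y^2)^{k-1}\,dy=2 .
\]
By Fatou's lemma, the left side of \eqref{eq:entropy} tends to $2d$ in this
example as $\varepsilon\to0$. The constant in that estimate is therefore
sharp.

\end{document}
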